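\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\L{\mathbb{L}}
\def\1{\mathbf{1}}
\def\H{{\cal H}}
\def\B{{\cal B}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\newcommand{\loi}{\stackrel{\cal D}{\longrightarrow}}
\newcommand{\findem}{\hfill$\blacksquare$\par\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\title{Optimal conditions and rates in the uniform central limit theorem for the integrated periodogram, with an application to Whittle's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the integrated periodogram of a possibly non causal, $\eta$-weakly dependent time series with a moment of order $m>4$. The uniform central limit theorem on Sobolev balls holds if $\sum_r r^{3/(m-4)}\eta_r<\infty$, and this condition cannot be weakened. The cumulants need not be summable. For every polynomial decay satisfying the condition, the convergence extends to a class containing the functions of bounded $p$-variation, $p<2$, and hence to the empirical spectral distribution function in the uniform norm. We also find the exact exponent of the rate of convergence. Asymptotic normality of Whittle's estimate follows under the same assumptions.
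\end{abstract}
{\small {\it Key words: Periodogram, Weak dependence, Rate of convergence, Whittle estimate.}}

\section{Introduction}
Sample covariances, Whittle's contrast and the empirical spectral distribution function are all integrals of the periodogram. Their asymptotic theory rests on central limit theorems that are uniform in the integrand. Such theorems go back to Grenander and Rosenblatt (1957), and they were applied to parametric estimation in the spirit of Hannan (1973) and Rosenblatt (1985). For non causal and non linear series, they were obtained by Bardet, Doukhan and Le\'on (2008a), hereafter BDL, who pointed out that their conditions might be suboptimal. Our aim is to find the optimal ones.

Let $X=(X_k)_{k\in\Z}$ be a real, centered, strictly stationary series with covariances $R(\ell)=\E X_0X_\ell$ and spectral density $f$. Its periodogram is
$$
I_n(\lambda)=\frac1{2\pi n}\Big|\sum_{k=1}^nX_ke^{-ik\lambda}\Big|^2=\frac1{2\pi}\sum_{|\ell|<n}\widehat R_n(\ell)e^{-i\ell\lambda},\qquad \widehat R_n(\ell)=\frac1n\sum_{k=1}^{n-|\ell|}X_kX_{k+|\ell|}.
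$$
For a real $2\pi$-periodic function $g$, put
$$
J_n(g)=\int_{-\pi}^\pi gI_n,\qquad J(g)=\int_{-\pi}^\pi gf,\qquad Z_n=\sqrt n\,(J_n-J).
$$
Dependence is measured by the coefficients $\eta_r$ of Doukhan and Louhichi (1999), recalled below. Theorem 3 of BDL (we use the numbering of the arXiv version) supposes that the fourth cumulants are summable, which is part of their Assumption M, and that
\begin{equation}\label{old}
\|X_0\|_m<\infty,\qquad \eta_r={\cal O}(r^{-\alpha}),\qquad m>4,\qquad\alpha>\max\Big(3,\frac{2m-1}{m-4}\Big).
\end{equation}
It gives the convergence of $Z_n$ uniformly on Sobolev balls of index $s>1/2$. For smooth test functions it gives the rate $n^{-\rho}$, where
\begin{equation}\label{oldrate}
\rho=\frac t{t+3}\cdot\frac{\alpha(m-4)-2m+1}{2(m+1+\alpha m)},\qquad t=\Big(2\alpha\frac{m-2}{m-1}-1\Big)\wedge\Big(s-\frac12\Big).
\end{equation}

We improve the hypothesis, the class of functions and the rate. Assumption M is removed, and the bound on $\alpha$ becomes $\alpha>(m-1)/(m-4)$, with an exact summability criterion at the boundary. In the whole range $\alpha>(m-1)/(m-4)$ the integrands may be discontinuous, or even unbounded. The exponent (\ref{oldrate}) is replaced by any number smaller than
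\begin{equation}\label{rho}
\rho^*=\min\Big\{\frac12\,,\ \frac{\alpha(m-4)-m+1}{2(2\alpha+m-1)}\Big\},
\end{equation}
whatever the value of $s>1/2$. Counterexamples show that these thresholds are sharp.

The new threshold for $\alpha$ is the one known for sample covariances in the causal case, from Doukhan, Massart and Rio (1994) under strong mixing and from Dedecker and Doukhan (2003) under $\theta$-weak dependence. The projective arguments available there do not apply to $\eta$-weak dependence. For non causal series, Bernstein's blocks have been used instead, at the price of faster decays; see Bardet, Doukhan and Le\'on (2008b) and Doukhan and Wintenberger (2007). The latter authors need an exponent larger than $4+2/(m-2)$ for the sample mean, in a wider class, and remark that their method gives nothing better for $\eta$-weak dependence.

Our proofs cut the sample in halves repeatedly, without leaving gaps. Doubling arguments are classical (Ibragimov, 1975), as is the control of a sum through covariances of complex exponentials (Newman, 1980). The additional step here is a second dyadic decomposition, according to the distance from the cut. It shows in particular that $\sum\eta_r<\infty$ suffices for the central limit theorem for bounded sequences.

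Section \ref{U} states the limit theorems and their optimality. Section \ref{W} treats Whittle's estimate and some examples. The proofs are in Section \ref{proofs}. They use three lemmas on bounded sequences, which are proved independently in Section \ref{useful}.

\section{Uniform limit theorems}\label{U}
\subsection{Notations and assumptions}
As in BDL, a sequence $X$ is called $\eta$-weakly dependent if there are numbers $\eta_r\to0$ such that
\begin{equation}\label{eta}
\big|\cov\big(F(X_{i_1},\dots,X_{i_u}),G(X_{j_1},\dots,X_{j_v})\big)\big|\le\big(u\Lip F\,\|G\|_\infty+v\Lip G\,\|F\|_\infty\big)\eta_r
\end{equation}
for all $r\ge1$, all indices $i_1\le\dots\le i_u<i_u+r\le j_1\le\dots\le j_v$ and all bounded Lipschitz functions $F,G$. Lipschitz constants refer to the $\ell^1$ norm. We may and do take $(\eta_r)$ nonincreasing. Set
$$
\delta_r=\inf_{M\ge1}\big\{M^3\eta_r+\E X_0^4\1_{|X_0|>M}\big\}\quad(r\ge1),\qquad\delta_0=1+\delta_1 .
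$$
{\bf Assumption D:} $X$ is $\eta$-weakly dependent and $\sum_r\delta_r<\infty$.

\smallskip\noindent
{\bf Assumption P$(m,\alpha)$:} $\|X_0\|_m<\infty$ and $\eta_r={\cal O}(r^{-\alpha})$, with $m>4$ and $\alpha>(m-1)/(m-4)$.

\smallskip\noindent
Assumption D implies $\E X_0^4<\infty$ and $\sum\eta_r<\infty$. The choice $M=r^{1/(m-4)}$ shows that it holds whenever, for some $m>4$,
\begin{equation}\label{crit}
\|X_0\|_m<\infty\qquad\mbox{and}\qquad\sum_{r\ge1}r^{3/(m-4)}\eta_r<\infty .
\end{equation}
Under P$(m,\alpha)$, the choice $M=r^{\alpha/(m-1)}$ gives $\delta_r={\cal O}(r^{-a})$ with $a=\alpha(m-4)/(m-1)>1$.

Let $g_\ell$ denote the Fourier coefficients of $g$. We use the spaces $\H_s$ and $\B_p$ of real periodic functions with norms
$$
\|g\|_{\H_s}^2=\sum_{\ell\in\Z}(1+|\ell|)^{2s}|g_\ell|^2,\qquad
\|g\|_{\B_p}=\|g\|_{p}+\sup_{h\ne0}|h|^{-1/p}\|g(\cdot+h)-g\|_{p},
$$
and their duals $\H_s'$ and $\B_p'$. For $1<p<2$, the Besov space $\B_p$ contains $\H_s$ for $s\ge1/p$, the functions of bounded $p$-variation, and $\log|2\sin(\lambda/2)|$. The indicators of intervals form a bounded subset of it.

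Under Assumption D we shall see that the numbers
$$
\sigma_{k,\ell}=\sum_{j\in\Z}\cov(X_0X_k,X_jX_{j+\ell})
$$
are well defined and bounded. For $g,g'\in\H_s$, $s>1/2$, we put $\Gamma(g,g')=\sum_{k,\ell}g_kg'_\ell\,\sigma_{k,\ell}$. This definition does not require a fourth order spectral density.

\subsection{Uniform Central Limit Theorems for the integrated periodogram}
\begin{theo}\label{T1}
Under Assumption D, and in particular under (\ref{crit}), $Z_n\loi Z$ in $\H_s'$ for every $s>1/2$, where $Z$ is centered Gaussian with covariance $\Gamma$.
\end{theo}

\begin{theo}\label{T2}
Under Assumption P$(m,\alpha)$, for every $1<p<2$ the process $Z$ extends to a Gaussian random element of $\B_p'$, and $Z_n\loi Z$ in $\B_p'$.
\end{theo}

\begin{cor}\label{GR}
Under Assumption P$(m,\alpha)$, the process $\lambda\mapsto\sqrt n\int_0^\lambda(I_n-f)$ converges in distribution in $C[0,\pi]$ to the Gaussian process $\lambda\mapsto Z(\1_{[0,\lambda]})$.
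\end{cor}

\paragraph{Remark} Indicators do not belong to $\H_s$ for $s>1/2$, so Corollary \ref{GR} is not covered by BDL. Results of this type are known for linear processes (Mikosch and Norvai\v sa, 1997; Dahlhaus and Polonik, 2009), and for non linear processes under conditions on cumulants or higher order spectra (Brillinger, 1969; Dahlhaus, 1985, 1988). Here $m$ may be arbitrarily close to $4$, and the fourth order spectrum may be unbounded; see the remark closing Section \ref{opt}.

\subsection{Rate of convergence}
\begin{theo}\label{T3}
Suppose that P$(m,\alpha)$ holds. Let $g\in\H_s$ with $s>1/2$, and let $\phi\in{\cal C}^3(\R)$ have bounded derivatives of orders $1$, $2$ and $3$. For every $\rho<\rho^*$ there is a constant $C$ such that, with ${\cal N}$ standard normal,
$$
\big|\E\phi(Z_n(g))-\E\phi\big(\Gamma(g,g)^{1/2}{\cal N}\big)\big|\le Cn^{-\rho}\qquad\mbox{for all }n\ge1.
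$$
\end{theo}

\paragraph{Remark} The exponent $\rho^*$ always exceeds (\ref{oldrate}). It equals $1/2$ as soon as $\alpha(m-6)\ge2(m-1)$. For $m=8$, $\alpha=7$ and $s=1$, formula (\ref{oldrate}) gives $1/70$, whereas $\rho^*=1/2$. Sharp rates for partial sums are known under other hypotheses: projective conditions (Dedecker, Merlev\`ede and Rio, 2009), or coupling conditions on functions of i.i.d.\ variables (Jirak, 2026, who also uses dyadic decompositions and obtains $n^{-1/2}$ in stronger distances). Ben Hariz, Bui and Esstafa (2026) treat the integrated periodogram of Gaussian series. These results do not apply under (\ref{eta}) alone.

\subsection{Optimality}
\begin{theo}\label{T4}
Let $m>4$.
\begin{enumerate}
\item For every sequence $\eta_r\downarrow0$ with $\sum r^{3/(m-4)}\eta_r=\infty$, there is a series $X$ satisfying (\ref{eta}) and $\|X_0\|_m<\infty$ for which $(Z_n(1))_n$ is not tight.
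\item For every $\alpha>(m-1)/(m-4)$ and $\rho>\rho^*$, the bound of Theorem \ref{T3} fails for some $X$ satisfying P$(m,\alpha)$, with $g=1$ and $\phi=\cos$ or $\phi=\sin$.
\item There is a series satisfying (\ref{crit}) for which $(\|Z_n\|_{\B_p'})_n$ is not tight for any $1<p<2$.
\item For Gaussian white noise, $\|Z_n\|_{\H_{1/2}'}$ and $\|Z_n\|_{\B_2'}$ tend to infinity in probability.
\end{enumerate}
\end{theo}

\paragraph{Remark} Thus (\ref{crit}) is the exact condition on $m$ and $(\eta_r)$ for Theorem \ref{T1}. Theorem \ref{T2} would be false under (\ref{crit}) alone, and the ranges of $s$ and $p$ cannot be enlarged. We leave two boundary questions open: whether $\rho=\rho^*$ is allowed in Theorem \ref{T3}, and whether Corollary \ref{GR} holds under Assumption D.

\section{Applications to parametric estimation}\label{W}
\subsection{Asymptotic normality of Whittle's estimators}
Let ${\cal F}=\H_s$, $s>1/2$, if Assumption D holds. Under P$(m,\alpha)$ one may also take ${\cal F}=\B_p\cap\L^\infty$, $1<p<2$. Consider positive functions $g_\beta$ with $\int_{-\pi}^\pi\log g_\beta=0$, indexed by a compact set ${\cal K}\subset\R^d$, and write $h_\beta=1/g_\beta$.
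\begin{itemize}
\item Condition C1: $f=\sigma^{*2}g_{\beta^*}$ with $\sigma^*>0$ and $\beta^*$ interior to ${\cal K}$. For $\beta\ne\beta^*$, the functions $g_\beta$ and $g_{\beta^*}$ differ on a set of positive measure.
\item Condition C2: $\beta\mapsto h_\beta$ is a ${\cal C}^2$ map from a neighbourhood of ${\cal K}$ into ${\cal F}$.
\item Condition C3: the matrix $W^*=\int_{-\pi}^\pi g_{\beta^*}^2\,\nabla h_{\beta^*}(\nabla h_{\beta^*})^\top$ is nonsingular.
\end{itemize}
Let $\widehat\beta_n$ be a measurable minimizer of $J_n(h_\beta)$ on ${\cal K}$, and let $\widehat\sigma_n^2=J_n(h_{\widehat\beta_n})/(2\pi)$.

\begin{theo}\label{T5}
Under Conditions C1-3,
$$
\sqrt n\,\big(\widehat\beta_n-\beta^*,\ \widehat\sigma_n^2-\sigma^{*2}\big)\loi\Big(-(\sigma^{*2}W^*)^{-1}Z(\nabla h_{\beta^*}),\ \frac1{2\pi}Z(h_{\beta^*})\Big).
$$
\end{theo}
{\it Proof.} We follow the classical argument, as in BDL. By Theorem \ref{T1} or \ref{T2}, $\|J_n-J\|_{{\cal F}'}={\cal O}_\P(n^{-1/2})$. So $\beta\mapsto J_n(h_\beta)$ and its first two derivatives converge in probability, uniformly on ${\cal K}$. Jensen's inequality gives $J(h_\beta)\ge2\pi\sigma^{*2}$, with equality only at $\beta^*$. Hence $\widehat\beta_n\to\beta^*$ in probability.

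Since $f$ is bounded, $h_{\beta^*}$ is bounded away from $0$, and we may differentiate $\int\log h_\beta=0$ twice at $\beta^*$. This gives $J(\nabla h_{\beta^*})=0$ and $J(\nabla^2h_{\beta^*})=\sigma^{*2}W^*$. With probability tending to one, $J_n(\nabla h_{\widehat\beta_n})=0$, and Taylor's formula yields
$$
\sqrt n(\widehat\beta_n-\beta^*)=-(\sigma^{*2}W^*)^{-1}Z_n(\nabla h_{\beta^*})+o_\P(1),\qquad J_n(h_{\widehat\beta_n})=J_n(h_{\beta^*})+{\cal O}_\P(1/n).
$$
The result follows.\findem

\subsection{Examples}
\noindent\underline{\bf Strongly mixing processes.} Let $\alpha(r)$ be the strong mixing coefficients and $Q$ the upper quantile function of $|X_0|$. The covariance inequality $|\cov(F,G)|\le4\|F\|_\infty\int_0^{\alpha(r)}Q_{|G|}$ (Rio, 2000), applied to $G-G(0)$, gives (\ref{eta}) with $\eta_r=4\int_0^{\alpha(r)}Q$. Taking $M=1\vee Q(\alpha(r))$, we see that Theorem \ref{T1} holds if $\sum_r\int_0^{\alpha(r)}Q^4<\infty$. Theorems \ref{T2} and \ref{T3} hold if $\|X_0\|_m<\infty$ and $\alpha(r)={\cal O}(r^{-b})$ with $b>m/(m-4)$.

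\medskip\noindent\underline{\bf Non causal Bernoulli shifts.} If $X_k=\Phi(\zeta_{k-j},j\in\Z)$ with $\zeta$ i.i.d., one may take $\eta_r=2\|X_0-\E(X_0\,|\,\zeta_j,|j|<r/2)\|_1$. This covers the two-sided linear and Volterra processes of BDL.

\medskip\noindent\underline{\bf Non causal filters with dependent innovations.} Let $X_k=\Phi(\sum_ja_j\zeta_{k-j})$ be centered, with $\Phi$ Lipschitz and $a_j={\cal O}(|j|^{-c})$. Suppose that $\zeta$ is stationary, in $\L^m$, and $\eta$-weakly dependent with coefficients ${\cal O}(r^{-b})$. Truncating the filter at $|j|<r/3$ and using Lemma \ref{Lw} below gives $\eta_r={\cal O}(r^{1-c}+r^{-b})$. All our limit theorems therefore apply if $\min(c-1,b)>(m-1)/(m-4)$.

\section{Appendix: proofs}\label{proofs}
We write $x\lesssim y$ for $x\le Cy$, where $C$ does not depend on sample sizes, lags, truncation levels or Fourier variables. A dyadic number is an element of $\{1,2,4,\dots\}$. Since $I_n$ and $f$ are even, we may replace $g$ by its even part, so that $g_\ell=g_{-\ell}$ is real. Put
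$$
\xi_\ell=\sqrt n\,\big(\widehat R_n(\ell)-\E\widehat R_n(\ell)\big)\quad(\xi_\ell=0\mbox{ for }|\ell|\ge n),\qquad \xi(g)=\sum_\ell g_\ell\xi_\ell .
$$
Then
\begin{equation}\label{bias}
|Z_n(g)-\xi(g)|\le\sqrt n\sum_\ell\min(1,|\ell|/n)\,|R(\ell)g_\ell| .
\end{equation}
For a centered variable $S$ with variance $v$, let $\Delta_S(t)=\E e^{itS}-e^{-t^2v/2}$. Let $h(x)=\min(x^2,|x|)$. As $h(x)^2\lesssim\cos x-1+x^2/2$, we have
\begin{equation}\label{tail}
\P(|tS|>1)\le\E h(tS)^2\lesssim|\Delta_S(t)|+\min(t^2v,t^4v^2).
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
For $M\ge1$ let $x^{(M)}=(x\wedge M)\vee(-M)$, $\bar X_k=X_k^{(M)}-\E X_0^{(M)}$ and $\widetilde X_k=X_k-\bar X_k$. Let $\bar\xi_\ell$ be the analogue of $\xi_\ell$ for $\bar X$. The next lemma is a standard truncation argument.

\begin{lem}\label{Lcov}
Suppose that D holds, and let each $Y^i$ be one of $X,\bar X,\widetilde X$. If $k\le4$, $t_1\le\dots\le t_k$ and $t_{j+1}-t_j\ge r$, then
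$$
\big|\cov\big(Y^1_{t_1}\cdots Y^j_{t_j},\,Y^{j+1}_{t_{j+1}}\cdots Y^k_{t_k}\big)\big|\lesssim\delta_r .
$$
The joint cumulant of $Y^1_{t_1},\dots,Y^4_{t_4}$ is ${\cal O}(\delta_{\lfloor(t_4-t_1)/3\rfloor})$.
\end{lem}
{\it Proof.} The case $r=0$ is H\"older's inequality. Let $r\ge1$. We have $Y^i_t=y_i(X_t)$, where $y_i$ is $1$-Lipschitz and $|y_i(0)|\le\E|X_0|$. Replace each $X_{t_i}$ by $X_{t_i}^{(T)}$, $T\ge1$. By (\ref{eta}), the new covariance is ${\cal O}(T^3\eta_r)$. The product of the $k$ factors changes by at most $C\sum_iX_{t_i}^4\1_{|X_{t_i}|>T}$. This bound is pointwise, so it also holds when the two groups are made independent. Taking the infimum over $T$ proves the first claim.

For the cumulant, split the indices at the largest gap. The cumulant is the covariance across this gap, minus products of two covariances. In each such product, at least one covariance straddles the gap.\findem

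In particular $|R(\ell)|\lesssim\delta_{|\ell|}$, so $R$ is summable and $\ell R(\ell)$ is bounded. Let $Y,Y'$ be among $X,\bar X,\widetilde X$. Expand $\cov(Y_0Y'_\ell,Y_jY'_{j+\ell})$ as a cumulant plus two products of covariances. Since $\max|j\pm\ell|\ge|j|$, we obtain, uniformly in $\ell$,
$$
|\cov(Y_0Y'_\ell,Y_jY'_{j+\ell})|\lesssim\min\big(\delta_{\lfloor|j|/3\rfloor},\ \|Y_0\|_4^2\|Y'_0\|_4^2\big).
$$
Consequently, for all $n$ and $\ell$ and every finite set $A\subset\Z$,
\begin{equation}\label{var}
\var\sum_{u\in A}X_uX_{u+\ell}\lesssim|A|,\qquad\E\xi_\ell^2\lesssim1,\qquad
\E(\xi_\ell-\bar\xi_\ell)^2\lesssim\varepsilon_M:=\sum_{j\ge0}\min\big(\delta_j,\|\widetilde X_0\|_4^2\big).
\end{equation}
By dominated convergence $\varepsilon_M\to0$ as $M\to\infty$. Under P$(m,\alpha)$ we have $\|\widetilde X_0\|_4\lesssim M^{1-m/4}$ and $\delta_j\lesssim j^{-a}$, so $\varepsilon_M\lesssim M^{-c}$ for some $c>0$. Lemma \ref{Lcov} also shows that the series $\sigma_{k,\ell}$ converges absolutely and that $\E\xi_k\xi_\ell\to\sigma_{k,\ell}$. Hence $\sigma_{k,\ell}$ is bounded.

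Fix real numbers $c_0,\dots,c_k$ and a level $M$. Then
$$
\sum_{\ell=0}^kc_\ell\bar\xi_\ell=\frac1{\sqrt n}\sum_{u=1}^nW_u+{\cal O}(n^{-1/2}),\qquad W_u=\sum_{\ell=0}^kc_\ell\big(\bar X_u\bar X_{u+\ell}-\E\bar X_0\bar X_\ell\big).
$$
The variable $W_u$ is a bounded Lipschitz function of $(X_u,\dots,X_{u+k})$. So $W$ is $\eta$-weakly dependent with summable coefficients, and Lemma \ref{Lclt} shows that the sum is asymptotically normal. Letting $M\to\infty$ and using (\ref{var}), we find that the finite dimensional laws of $(\xi_\ell)$ converge to those of a centered Gaussian sequence with covariance $\sigma_{k,\ell}$.

Finally, (\ref{var}) gives $\E\sum_{|\ell|>L}(1+|\ell|)^{-2s}\xi_\ell^2\lesssim L^{1-2s}$ uniformly in $n$. Thus $\xi$ is uniformly approximated in $\H'_s$ by its finite dimensional projections, and $\xi\loi Z$. The bias (\ref{bias}) is ${\cal O}(n^{-1/2}\sum|g_\ell|)={\cal O}(n^{-1/2}\|g\|_{\H_s})$.\findem

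\subsection{Proofs of Theorem \ref{T2} and Corollary \ref{GR}}
Consider the Fej\'er means $T_L(\lambda)=\sum_{|\ell|<L}(1-|\ell|/L)\xi_\ell e^{i\ell\lambda}$. By (\ref{var}), $\E\|T_L\|_2^2\lesssim L$ and $\E\|T_L\|_\infty\lesssim L$. We need to gain a power of $L$ in the second bound.

\begin{lem}\label{Lsup}
Under P$(m,\alpha)$ there is $c>0$ such that $\E\|T_L\|_\infty\lesssim L^{1-c}$ for $1\le L\le8n$.
\end{lem}
{\it Proof.} {\bf Step 1: reduction to bounded variables.} By (\ref{var}), replacing $X$ by $\bar X$ changes $\E\|T_L\|_\infty$ by ${\cal O}(LM^{-c_1})$, with $c_1>0$. The series $\bar X/(2M)$ is bounded by $1$ and satisfies (\ref{eta}) with the same coefficients as $X$. If the lemma holds for such series with an exponent $c_2$, we get the bound $LM^{-c_1}+M^2L^{1-c_2}$, and we take $M=L^{c_2/3}$.

We may therefore assume $|X_k|\le1$ and $\eta_r\lesssim r^{-\alpha}$, with $1<\alpha<2$. The constants below depend only on $\alpha$ and on a bound for $\sup_rr^\alpha\eta_r$. Put
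$$
\beta=(\alpha-1)/2,\qquad\gamma=\beta/12,\qquad A=L^{1/2+\gamma}.
$$

{\bf Step 2: blocks.} There are $L$ partitions of $\Z$ into consecutive blocks of length $L$. Two points at distance $\ell$ share a block in $(L-\ell)_+$ of them. So $T_L$ is the average, over these partitions, of
$$
T(\lambda)=\frac1{\sqrt n}\sum_{k=1}^N\Big(\Big|\sum_{j=1}^Lx_j^ke^{ij\lambda}\Big|^2-\E\Big|\sum_{j=1}^Lx_j^ke^{ij\lambda}\Big|^2\Big),\qquad N\lesssim n/L .
$$
Here $x^k\in[-1,1]^L$ lists the observations of the $k$-th block, with zeros outside $[1,n]$. By Bernstein's inequality, $\|T\|_\infty$ is at most twice the maximum of $|T|$ on the grid $2\pi j/(8L)$, $0\le j<8L$.

Let ${\cal E}$ be the family of the $16L$ vectors $(\cos j\lambda)_{j\le L}$ and $(\sin j\lambda)_{j\le L}$, with $\lambda$ in this grid. It satisfies
\begin{equation}\label{frame}
\sum_{e\in{\cal E}}\langle e,x\rangle^2=8L\,|x|_2^2 .
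\end{equation}
With $S_{k,e}=\langle e,x^k\rangle$, it is enough to prove that
\begin{equation}\label{goal}
\E\max_{e\in{\cal E}}\Big|\sum_{k=1}^N(S_{k,e}^2-\E S_{k,e}^2)\Big|\lesssim\sqrt N\,L^{3/2-c}.
\end{equation}
Fix a smooth function $\chi_0$ supported in $[-2,2]$, with $0\le\chi_0(x)\le x^2$ and $\chi_0(x)=x^2$ on $[-1,1]$. Write $x^2=\chi(x)+\psi(x)$, where $\chi(x)=A^2\chi_0(x/A)$. Then
$$
0\le\psi(x)\le x^2\1_{|x|>A},\qquad|\psi'(x)|\lesssim|x|,\qquad|\psi''|\lesssim1 .
$$

{\bf Step 3: the part $\chi$.} Fix $e$ and let $W_k=(\chi(S_{k,e})-\E\chi(S_{k,e}))/(4A^2)$. Then $|W_k|\le1$, and the Lipschitz constants of $W_k$ in its $L$ variables have sum ${\cal O}(L)$. By the remarks after Lemma \ref{Lw}, $W$ is $\eta$-weakly dependent, with coefficient ${\cal O}(L\eta_{(r-1)L})={\cal O}(r^{-\alpha})$ at lags $r\ge2$.

Lemma \ref{Lclt} and (\ref{tail}) give $\P(|\sum_kW_k|>x\sqrt N)\lesssim x^{-2-\beta}$ for $x\ge1$. By a union bound over ${\cal E}$, the contribution of $\chi$ to (\ref{goal}) is at most a constant times
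$$
A^2\sqrt N\,L^{1/(2+\beta)}\le\sqrt N\,L^{3/2-\beta/30}.
$$

{\bf Step 4: the part $\psi$ on one block.} The idea is that, on average over $e$, the Gaussian approximation of $S_{k,e}$ accounts for nearly all of its fourth moment. Let $w(x)=1-\cos x-x^2/2+x^4/24$. We have $0\le w(x)\le x^6/720$ and $\psi(x)^2\lesssim A^4w(x/A)$. Let $S=S_{k,e}$ have fourth cumulant $\kappa(S)$, and let $G$ be centered Gaussian with the same variance, which is ${\cal O}(L)$. Then
$$
A^4\,\E w(S/A)=A^4\,\E w(G/A)-A^4\,\mathrm{Re}\,\Delta_S(1/A)+\kappa(S)/24 .
$$
By Lemma \ref{Lclt}, the first two terms are ${\cal O}(L^3A^{-2}+LA^{2-\beta})={\cal O}(L^{2-2\gamma})$.

We sum the last term over $e$, keeping its sign. The sum $\sum_ee_{j_1}e_{j_2}e_{j_3}e_{j_4}$ is ${\cal O}(L)$, and it vanishes unless $\pm j_1\pm j_2\pm j_3\pm j_4=0$ for some choice of signs. There are ${\cal O}(Lr^2)$ such quadruples of diameter at most $r$. Lemma \ref{Lcov} gives
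$$
\Big|\sum_e\kappa(S_{k,e})\Big|\lesssim L^2\sum_{r\le2L,\ r\ \mathrm{dyadic}}r^{2-\alpha}\lesssim L^{3-2\beta}.
$$
Therefore
\begin{equation}\label{one}
\sum_e\E\psi(S_{k,e})^2\lesssim L^{3-2\gamma}.
\end{equation}

{\bf Step 5: the part $\psi$ on distant blocks.} Let $l=k+r+1$ with $r\ge1$. Take i.i.d.\ symmetric signs $(\epsilon_e)$, independent of $X$, and set $F_\epsilon(x)=\sum_e\epsilon_e\psi(\langle e,x\rangle)$ on $[-1,1]^L$. Then
$$
c_{k,l}:=\sum_e\cov\big(\psi(S_{k,e}),\psi(S_{l,e})\big)=\E_\epsilon\cov\big(F_\epsilon(x^k),F_\epsilon(x^l)\big),
$$
where the last covariance is taken with $\epsilon$ fixed. By (\ref{frame}), $|F_\epsilon|\le8L^2$.

Put $y=(rL)^\beta$, and call $x$ good for $\epsilon$ if $|\nabla F_\epsilon(x)|_\infty\le Ly$. For fixed $x$ we have $\sum_e\psi'(\langle e,x\rangle)^2\lesssim L^2$. By Hoeffding's inequality, $x$ fails to be good with probability at most $2Le^{-y^2/C}\lesssim(rL)^{-\alpha}$. If $x$ is good, Taylor's formula and (\ref{frame}) give, for every $x'$ in the cube,
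$$
|F_\epsilon(x')-F_\epsilon(x)|\le Ly|x'-x|_1+CL|x'-x|_2^2\le C_1Ly|x'-x|_1 .
$$
So the Lipschitz envelope $\widetilde F_\epsilon(x)=\min_{x'}\{F_\epsilon(x')+C_1Ly|x-x'|_1\}$ agrees with $F_\epsilon$ at good points. It is bounded by $8L^2$ and is $C_1Ly$-Lipschitz. We apply (\ref{eta}) to $\widetilde F_\epsilon$ and add the error caused by the other points:
$$
|c_{k,l}|\lesssim L\cdot Ly\cdot L^2(rL)^{-\alpha}+L^4(rL)^{-\alpha}\lesssim L^{3-\beta}r^{-1-\beta}.
$$
For $|k-l|\le1$ we use (\ref{one}). Altogether, $\sum_e\var\sum_k\psi(S_{k,e})\lesssim NL^{3-2\gamma}$. Bounding the maximum over $e$ by the $\ell^2$ norm, we see that $\psi$ contributes ${\cal O}(\sqrt NL^{3/2-\gamma})$ to (\ref{goal}).\findem

\noindent{\it Proof of Theorem \ref{T2}.} Let $1/p+1/p'=1$. From $\|T\|_{p'}\le\|T\|_2^{2/p'}\|T\|_\infty^{1-2/p'}$ and Lemma \ref{Lsup} we get
$$
\E\|T_L\|_{p'}\lesssim L^{1/p-c'}\qquad(L\le8n),\qquad c'=c(1-2/p')>0 .
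$$
Let $\|g\|_{\B_p}\le1$. Let $g^{[L]}=g*(2F_{2L}-F_L)$ be its de la Vall\'ee Poussin mean, $F_L$ being the Fej\'er kernel. It has degree less than $2L$, and the same coefficients as $g$ for $|\ell|\le L$. Since $F_L(x)\lesssim\min(L,1/(Lx^2))$ and $p>1$, we have $\|g-g^{[L]}\|_p\lesssim L^{-1/p}$. Moreover
$$
\xi(g^{[2L]}-g^{[L]})=\frac1{2\pi}\int_{-\pi}^\pi(g^{[2L]}-g^{[L]})(2T_{8L}-T_{4L}),
$$
and this vanishes for $L\ge n$. H\"older's inequality and summation over dyadic $L\ge L_0$ give
$$
\sup_n\ \E\sup_{\|g\|_{\B_p}\le1}|\xi(g-g^{[L_0]})|\lesssim L_0^{-c'} .
$$
For each $L_0$, the finite dimensional random element $g\mapsto\xi(g^{[L_0]})$ converges in distribution to $g\mapsto Z(g^{[L_0]})$, by Theorem \ref{T1}. By Fatou's lemma, these limits form a Cauchy sequence in $\L^1(\B_p')$ as $L_0\to\infty$. Its limit defines $Z$ on $\B_p$, and the uniform approximation above gives $\xi\loi Z$. All these random elements lie in the closure in $\B_p'$ of the trigonometric polynomials, which is separable.

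Finally, translating $g$ by $\pi/\ell$ shows that $|g_\ell|\lesssim|\ell|^{-1/p}$. So the bias (\ref{bias}) is ${\cal O}(n^{1/2-1/p})$, uniformly on the unit ball.\findem

Corollary \ref{GR} follows by continuous mapping, because $\sup_\lambda\|\1_{[0,\lambda]}\|_{\B_p}<\infty$.

\subsection{Proof of Theorem \ref{T3}}
Normalize $g$ so that $\sum|g_\ell|\le1$. For an interval $K\subset\Z$ put
$$
Q_K=\sum_{u,v\in K}g_{u-v}\big(X_uX_v-R(u-v)\big),\qquad\mbox{so that }Q_{[1,n]}=\sqrt n\,\xi(g).
$$
We apply the scheme of Section \ref{halving}, with its notations $U,V,H,d_K,e_K,E_r$, and we place the cut between $0$ and $1$. When $|K|=n$ we write $v_n$ and $\Delta_n$ for $v_K$ and $\Delta_K$. By (\ref{var}), $v_n\lesssim n$, and the increments $D,D'$ in $E_r$ have variance ${\cal O}(r)$. Let
$$
\bar q=\frac{\alpha m+m-1}{2\alpha+m-1},\qquad q^*=\min(3,\bar q)=2+2\rho^*,
$$
and fix $2<q<q^*$. Then $2q<m$, and
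\begin{equation}\label{qq}
q-1<\frac{\alpha(m-2q)}{m-1}<a .
\end{equation}

{\bf Step 1: second moments.} We claim that, for $|K|=n$,
\begin{equation}\label{second}
\|H\|_2^2+|\cov(U,V)|\lesssim n^{3-q},\qquad|d_K|\lesssim n^{2-q/2},\qquad|v_n/n-\Gamma(g,g)|\lesssim n^{1-q/2}.
\end{equation}
Lemma \ref{Lcov} and (\ref{qq}) give $|\cov(U,V)|\lesssim\sum_{r\le n}r\delta_r\lesssim n^{3-q}$.

The cross term is $H=2\sum_{u\le0<v}g_{v-u}(X_uX_v-R(v-u))$, with $u,v\in K$. In its variance, the products of covariances contribute ${\cal O}(\sum_\ell|\ell|g_\ell^2)={\cal O}(1)$, since $R$ is summable and $s>1/2$. The quadruples of diameter in $[r,2r)$ lie in $[-2r,2r]$ and have total weight ${\cal O}(r^2)$. So the cumulants contribute ${\cal O}(\sum r^{2-a})={\cal O}(n^{3-q})$, the sum being over dyadic $r\le n$.

The bound for $d_K=2\cov(U,V)+2\cov(H,U+V)+\E H^2$ follows by Cauchy--Schwarz. It gives $|v_{2n}/(2n)-v_n/n|\lesssim n^{1-q/2}$. Since $v_n/n\to\Gamma(g,g)$, summing along $n,2n,4n,\dots$ proves the last claim.

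{\bf Step 2: the terms $E_r$.} We show that, for $k\in\{2,q\}$ and $t>0$,
\begin{equation}\label{Er}
|E_r|\lesssim n\,t^k\,r^{\,k-1-\alpha(m-2k)/(m-1)} .
\end{equation}
Replace $X$ by $X^{(M)}$ in the quadratic forms, keeping the constants $R(u-v)$. Apply Lemma \ref{Lcut} to $X^{(M)}/M$, whose coefficients are $\eta_r/M$, with the forms divided by $M^2$ and $t$ replaced by $tM^2$. The truncated version of $E_r$ is thus ${\cal O}(nt^kr^{k-1}M^{2k-1}\eta_r)$.

To bound the truncation error, put
$$
\Phi(x,y,z,z')=e^{i(x+y)}(e^{iz}-1)(e^{iz'}-1)+zz'.
$$
Then $E_r$ is the difference between two expectations of $\Phi(tU'',tV'',tD,tD')$. One is taken under the joint law, and the other with the two halves independent. If $|z|,|z'|\le b_1\le b_2$ and $|x|,|y|\le b_2$, then
$$
|\partial_x\Phi|+|\partial_y\Phi|\lesssim b_1^{k-1},\qquad|\partial_z\Phi|+|\partial_{z'}\Phi|\lesssim b_1\min(1,b_2)\le b_1b_2^{k-2}.
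$$
Define
$$
A=1+\frac1r{\sum}'|g_{u-v}X_uX_v|+\frac1n{\sum}''|g_{u-v}X_uX_v|,
$$
where $\sum'$ runs over the pairs occurring in $D$ or $D'$, and $\sum''$ over those occurring in $U''$ or $V''$. Define $B$ in the same way, without the term $1$, and with $X_uX_v$ replaced by $X_u^2\1_{|X_u|>M}+X_v^2\1_{|X_v|>M}$.

Before and after truncation, we can take $b_1=CtrA$ and $b_2=CtnA$. Truncation moves $z,z'$ by at most $trB$, and $x,y$ by at most $tnB$. Hence $\Phi$ changes by at most
$$
Ct^k(nr^{k-1}+r^2n^{k-2})A^{k-1}B\lesssim nt^kr^{k-1}A^{k-1}B .
$$
The weights in $A$ and $B$ have bounded total mass. So, under either law, $\|A\|_{m/2}\lesssim1$ and $\|B\|_b\lesssim M^{2-m/b}$ for $1\le b\le m/2$. H\"older's inequality with $1/b=1-2(k-1)/m$ gives $\E A^{k-1}B\lesssim M^{2k-m}$. The choice $M=r^{\alpha/(m-1)}$ proves (\ref{Er}).

{\bf Step 3: characteristic functions.} Let ${\cal P}(k)$ be the statement that $|\Delta_n(t)|\lesssim nt^k$ for all $n\ge1$ and $t>0$. It is clear for $k=2$. We prove it for all $2\le k<q^*$. We may assume $t\le1$ and $n\le t^{-3}$, since otherwise the bound is trivial.

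Use (\ref{eK}). By (\ref{Er}) and (\ref{qq}), the terms $E_r$ have sum ${\cal O}(nt^q)$. By (\ref{second}),
$$
t^2|d_K|\min(1,nt^2)\lesssim t^2n^{2-q/2}(nt^2)^{q/2-1}=nt^q.
$$
Since $|\theta'|\le2h$ and $h(x+y)\lesssim h(x)+h(y)$, we obtain
\begin{equation}\label{eKq}
|e_K|\lesssim nt^q+\sum_{Y\in\{Q_K,U,V\}}\E\big(|tH|\,h(tY)\big).
\end{equation}
Also $|\Delta_1(t)|\lesssim t^q$, because $2q<m$. So, by (\ref{tree}), a bound $|e_K|\lesssim|K|t^{q_1}$ with $q_1\le q$ gives $|\Delta_n(t)|\lesssim nt^{q_1}\log(2/t)$. It therefore implies ${\cal P}(k)$ for $2\le k<q_1$.

If $g=1$, then $H=0$. As $q<q^*$ is arbitrary, the claim is proved in that case. Applying it with an exponent $k\in(q,q^*)$ to $Y_0=\sum_{u\in K}(X_u^2-R(0))$, we get from (\ref{tail}) that $\P(|Y_0|>x)\lesssim nx^{-k}$ for $x\ge n$. Hence
\begin{equation}\label{Y0}
\E|Y_0|^q\1_{|Y_0|>n}\lesssim n .
\end{equation}

For general $g$, assume ${\cal P}(q_0)$ with $2\le q_0<q$, and put $q_1=(q_0+q)/2$. For $Y$ as in (\ref{eKq}) and all $\tau>0$, inequality (\ref{tail}) gives
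$$
\|h(\tau Y)\|_2^2\lesssim n\tau^{q_0}+\min(n\tau^2,n^2\tau^4).
$$
If $nt\ge1$, Cauchy--Schwarz and (\ref{second}) yield
$$
\E\big(|tH|h(tY)\big)\lesssim tn^{(3-q)/2}\big\{(nt^{q_0})^{1/2}+(nt^2)^{(q-1)/2}\big\}\lesssim nt^{q_1}.
$$
If $nt<1$, note that $|H|+|Y|\lesssim|Y_0|+n$, because $\sum|g_\ell|\le1$. The event $\{|Y_0|>n\}$ contributes ${\cal O}(nt^q)$, by (\ref{Y0}) and $|x|h(x)\le|x|^q$. On its complement $h(tY)\lesssim t^2n^2h(Y/n)$, so the contribution is at most a constant times
$$
t^3n^2\cdot n^{(3-q)/2}\cdot n^{(1-q_0)/2}=t^3n^{4-q_1}\le nt^{q_1}.
$$
Thus ${\cal P}(q_0)$ implies ${\cal P}(k)$ for $2\le k<(q_0+q)/2$. Iterating from $q_0=2$, we reach every $k<q$, and hence every $k<q^*$. In particular ${\cal P}(q)$ holds.

{\bf Step 4: large frequencies.} We now show that
\begin{equation}\label{large}
|\Delta_N(t)|\lesssim b:=t^2N^{2-q/2}\qquad\mbox{for all }N\ge1,\ t>0.
\end{equation}
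If $\Gamma(g,g)=0$, this follows from $|\Delta_N(t)|\le t^2v_N$ and (\ref{second}). If $Nt^2\le1$, it follows from ${\cal P}(q)$. So let $\Gamma(g,g)>0$ and $Nt^2>1$. We may suppose $b$ smaller than any fixed constant. Then $t$ is small too, since $t^{q-2}\le b$.

Let $|K|=n\le N$. By (\ref{Ervar}) and by (\ref{Er}) with $k=2$, we have $|E_r|\lesssim t^2\min(r,nr^{2-q})$. The sum over dyadic $r$ is ${\cal O}(t^2n^{1/(q-1)})$, and $1/(q-1)\le2-q/2$ for $2\le q\le3$. Together with (\ref{second}), this gives
$$
|e_K|\le t\|H\|_2+|\cov(e^{itU},e^{itV})|+t^2|d_K|\lesssim b .
$$
Choose $n_0=\lceil C_0t^{-2}\rceil$, with a constant $C_0$ such that $e^{-t^2v_n/2}\le1/8$ for $n\ge n_0$. For $n\le2n_0$, ${\cal P}(q)$ gives $|\Delta_n|\lesssim t^{q-2}\le b$. Let $2n_0<n\le N$, and suppose that both halves of $K$ satisfy $|\Delta_{K_i}|\le C_1b\le1/8$. Their characteristic functions then have modulus at most $1/4$, so $|\Delta_K|\le C_1b/2+|e_K|$. For $C_1$ large enough, induction on $n$ proves (\ref{large}).

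{\bf Step 5: test functions.} Let $G=\Gamma(g,g)^{1/2}{\cal N}$. By (\ref{large}) and (\ref{second}), $|\E e^{i\tau\xi(g)}-\E e^{i\tau G}|\lesssim\tau^2n^{1-q/2}$ for all real $\tau$. For compactly supported $\psi\in{\cal C}^3$, Fourier inversion gives
$$
|\E\psi(\xi(g))-\E\psi(G)|\lesssim n^{1-q/2}\int\tau^2|\widehat\psi(\tau)|\,d\tau .
$$
Fix a smooth function $\zeta$ with $\1_{[-1,1]}\le\zeta\le\1_{[-2,2]}$. Taking $\psi=\zeta(\cdot/x)$ gives
$$
\P(|\xi(g)|>2x)\le\P(|G|>x)+Cn^{1-q/2}x^{-2}.
$$
With $x_n=\log(n+2)$, it follows that $\E|\xi(g)|\1_{|\xi(g)|>x_n}\lesssim n^{1-q/2}$, and the same holds for $G$. Since $\phi'$ is bounded, we may replace $\phi$ by $\psi=(\phi-\phi(0))\zeta(\cdot/x_n)$. For this function, $\int\tau^2|\widehat\psi|\lesssim\|\psi''\|_2+\|\psi'''\|_2\lesssim x_n^{1/2}$.

Adding the bias, which is ${\cal O}(n^{-1/2})$, we obtain the rate $n^{1-q/2}x_n^{1/2}$ for every $2<q<2+2\rho^*$.\findem

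\subsection{Proof of Theorem \ref{T4}}\label{opt}
Like the examples of Doukhan, Massart and Rio (1994), ours rely on rare, long stretches of large values. For $k\ge0$ let $r_k=2^k$, $M_k>0$ and $p_k\ge0$, with $\sum_kp_k(1+M_k^m)<\infty$. Let $N_{k,u}$, $u\in\Z$, be independent Poisson variables with means $\nu_k=p_k/r_k$, and let $\epsilon_t$ be independent symmetric signs, independent of them. Put $P_{k,t}=\sum_{t-r_k<u\le t}N_{k,u}$. We use the two models
$$
\mbox{(A)}\quad X_t=\epsilon_t\Big(1+\sum_kM_k^2P_{k,t}\Big)^{1/2},\qquad\qquad\mbox{(B)}\quad X_t=\sum_kM_k(P_{k,t}-p_k).
$$
Both are centered, stationary and in $\L^m$, since the sums are compound Poisson variables.

Deleting the $N_{k,u}$ with $u\le0$ makes $(X_t)_{t\ge r}$ independent of $(X_t)_{t\le0}$. It changes each $X_t$, $t\ge r$, by at most $\sum_{r_k>r}M_kp_k$ in $\L^1$; in model (A) we use the subadditivity of the square root. So (\ref{eta}) holds with the coefficients
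\begin{equation}\label{etaex}
2\sum_{k:\,r_k>r}M_kp_k .
\end{equation}
In model (A), put $x_k=r_kM_k^2$ and $x_{k,u}=M_k^2\,|[u,u+r_k)\cap[1,n]|$, where $|\cdot|$ counts integers. Then $\sum_{t=1}^nX_t^2=n+\sum_{k,u}x_{k,u}N_{k,u}$, and
\begin{equation}\label{LK}
-\log|\E e^{i\tau Z_n(1)}|=\sum_k\nu_k\sum_u\big(1-\cos(\tau x_{k,u}/\sqrt n)\big).
\end{equation}
For fixed $k$, the inner sum is at most $\tau^2x_k^2/2$, and it tends to this value as $n\to\infty$.

\medskip\noindent{\bf 1.} Let $\alpha_0=(m-1)/(m-4)$ and $d_k=\eta_{r_k}-\eta_{r_{k+1}}$. By condensation and summation by parts, the hypothesis gives $\sum r_k^{\alpha_0}d_k=\infty$. Set
$$
w_k=\min(1,r_k^{\alpha_0}d_k/2),\quad s_k=1+w_0+\dots+w_k,\quad M_k=r_k^{1/(m-4)}s_k^{-1/3},\quad p_k=w_kr_k^{-\alpha_0}/M_k .
$$
Then $2M_kp_k\le d_k$, so (\ref{etaex}) is at most $\eta_r$. Moreover $M_k\to\infty$ and $\sum w_k=\infty$. By the Abel--Dini theorem,
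$$
\sum p_kM_k^m=\sum w_ks_k^{-(m-1)/3}<\infty,\qquad\sum\nu_kx_k^2=\sum w_k/s_k=\infty .
$$
By (\ref{LK}) and Fatou's lemma, $\E e^{i\tau Z_n(1)}\to0$ for all $\tau\neq0$ in model (A). This excludes tightness.

\medskip\noindent{\bf 2.} Use model (A) with
\begin{equation}\label{choice}
M_k=r_k^{\alpha/(m-1)},\qquad p_k=(k+1)^{-2}M_k^{-m}.
\end{equation}
Then P$(m,\alpha)$ holds, $\nu_k=(k+1)^{-2}x_k^{-\bar q}$ and $\Gamma(1,1)=\sum\nu_kx_k^2$. By (\ref{LK}),
$$
\frac{\Gamma(1,1)}2+\log|\E e^{iZ_n(1)}|=\sum_k\nu_k\Big\{\frac{x_k^2}2-\sum_u\big(1-\cos(x_{k,u}/\sqrt n)\big)\Big\},
$$
and all terms are nonnegative. Take the first $k$ with $x_k\ge4\sqrt n$. For large $n$ we have $r_k\le x_k\lesssim\sqrt n$, so the bracket is at least $8n-2(n+r_k)\ge4n$. Thus
$$
|\E e^{iZ_n(1)}|-e^{-\Gamma(1,1)/2}\ge c\,n^{1-\bar q/2}(\log n)^{-2},\qquad c>0,
$$
which excludes $\rho>\bar q/2-1$. To exclude $\rho>1/2$, take bounded i.i.d.\ variables with $\E(X_0^2-R(0))^3\ne0$. Then $\sqrt n\,\E\sin Z_n(1)$ has a nonzero limit.

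\medskip\noindent{\bf 3.} Use model (B), with (\ref{choice}) for $\alpha=\alpha_0$. The coefficients (\ref{etaex}) are ${\cal O}(r^{-\alpha_0}(\log r)^{-2})$, so (\ref{crit}) holds. If $\|Z_n\|_{\B_p'}$ were tight, Theorem \ref{T1} would give $\Gamma(g,g)\le C\|g\|_{\B_p}^2$ for all trigonometric polynomials $g$.

The covariances of $X$ are nonnegative, and its fourth cumulant at $(t_1,\dots,t_4)$ is
\begin{equation}\label{cumB}
\sum_k\nu_kM_k^4\big(r_k-\diam\{t_1,\dots,t_4\}\big)_+ .
\end{equation}
Since $\nu_kM_k^4r_k^2=(k+1)^{-2}$, we get $\sigma_{j,\ell}\ge\frac18\sum_{k:\,r_k\ge4\max(|j|,|\ell|)}(k+1)^{-2}$. Let $g^L$ be the Fej\'er means of $-\log|2\sin(\lambda/2)|=\sum_{\ell\ge1}\ell^{-1}\cos\ell\lambda$. They are bounded in $\B_p$, but monotone convergence gives
$$
\lim_{L\to\infty}\Gamma(g^L,g^L)\ge\frac18\sum_k(k+1)^{-2}\Big(\sum_{1\le\ell\le r_k/4}\frac1\ell\Big)^2=\infty .
$$

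\noindent{\bf 4.} For standard Gaussian white noise, $\xi_1,\xi_2,\dots$ converge to i.i.d.\ standard normal variables. We have $\|Z_n\|^2_{\H'_{1/2}}\ge\sum_{\ell=1}^k\xi_\ell^2/(1+\ell)$ for every $k$, and the limiting series diverges almost surely. The claim for $\B_2$ follows from the embedding $\H_{1/2}\subset\B_2$.\findem

\paragraph{Remark} Model (B) with (\ref{choice}) and $\alpha>\alpha_0$ satisfies P$(m,\alpha)$. By (\ref{cumB}), its fourth cumulants are nonnegative, with sum $\sum_k(k+1)^{-2}r_k^{3-a}$. For $1<a<3$, Assumption M therefore fails and there is no bounded fourth order spectrum, while Theorems \ref{T1}--\ref{T3} apply.

\section{Appendix: useful lemmas}\label{useful}
Stationarity is not assumed in this section. Covariances of complex variables are bilinear, without conjugation, and $t>0$.

\subsection{A weighted covariance inequality}
Let $\Lip_jF$ be the Lipschitz constant of $F$ in its $j$-th variable, and let $\Lambda(F)=\sum_j\Lip_jF$.

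\begin{lem}\label{Lw}
In (\ref{eta}), $u\Lip F$ and $v\Lip G$ may be replaced by $\Lambda(F)$ and $\Lambda(G)$.
\end{lem}
{\it Proof.} The definition allows repeated indices. Repeat the $j$-th variable $1+\lceil k\Lip_jF\rceil$ times, and evaluate $F$ at the averages of the copies. The new function is $(1/k)$-Lipschitz and has $k\Lambda(F)+{\cal O}(1)$ variables. Do the same for $G$ and let $k\to\infty$.\findem

Complex functions are covered at the cost of a constant factor. If $|X_k|\le1$, only the values of $F$ and $G$ on the cubes matter, and the coefficient $2$ is admissible at every lag. Suppose that $W_k=w_k(X_u,u\in A_k)$ with $\Lambda(w_k)\le C$, and that $\min A_l-\max A_k\ge r'$ whenever $l-k\ge r$. Since $\Lambda(F(W))\le C\Lambda(F)$, the sequence $W$ then satisfies (\ref{eta}) at lag $r$ with coefficient $C\eta_{r'}$.

\subsection{Cutting an interval}\label{halving}
Suppose that each finite interval $K$ carries a centered variable $Q_K$, a function of $(X_u)_{u\in K}$, with $Q_\emptyset=0$ and $v_K=\E Q_K^2\lesssim|K|$. Write $\Delta_K=\Delta_{Q_K}(t)$. If $|K|=n\ge2$, cut $K$ into a left half $K_1$ of length $\lfloor n/2\rfloor$ and a right half $K_2$. Put
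$$
U=Q_{K_1},\qquad V=Q_{K_2},\qquad H=Q_K-U-V,\qquad d_K=v_K-v_{K_1}-v_{K_2},
$$
$$
e_K=\big(\E e^{itQ_K}-\E e^{itU}\E e^{itV}\big)-\big(e^{-t^2v_K/2}-e^{-t^2(v_{K_1}+v_{K_2})/2}\big).
$$
Then $|\Delta_K|\le|\Delta_{K_1}|+|\Delta_{K_2}|+|e_K|$. Iterate this inequality down to single points. For dyadic $n$, the resulting intervals with length in $(n/2,n]$ are disjoint. Hence
\begin{equation}\label{tree}
|\Delta_K|\le\sum_{u\in K}|\Delta_{\{u\}}|+2|K|\sum_{\substack{2\le n<2|K|\\ n\ \mathrm{dyadic}}}\ \frac1n\max_{\substack{K'\subset K\\ n/2<|K'|\le n}}|e_{K'}| .
\end{equation}

Let $\theta(x)=e^{ix}-1-ix+x^2/2$ and $E=\cov(e^{itU},e^{itV})+t^2\cov(U,V)$. The first bracket in $e_K$ equals
$$
\E\theta(tQ_K)-\E\theta(t(U+V))+E-t^2d_K/2 .
$$
The second one is $-t^2d_K/2+{\cal O}(t^2|d_K|\min(1,nt^2))$, by the mean value theorem.

To decompose $E$, let $U_r$ and $V_r$ be the variables $Q$ attached to $K_1$ and $K_2$ after removing, from each, the $r-1$ points nearest to the cut. Thus $U_1=U$, $V_1=V$, and $U_r=V_r=0$ for $r>n$. If $a_r$ and $b_r$ are constant for $r>n$, then
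$$
(a_1-a_\infty)(b_1-b_\infty)=\sum_{r\le n,\ r\ \mathrm{dyadic}}\big\{(a_r-a_{2r})(b_1-b_{2r})+(a_1-a_r)(b_r-b_{2r})\big\}.
$$
Apply this bilinear identity to $(e^{itU_r},e^{itV_r})$ and to $(U_r,V_r)$. It expresses $E$ as a sum, over dyadic $r\le n$, of two terms of the form
$$
E_r=\cov\big(e^{itU'}-e^{itU''},e^{itV'}-e^{itV''}\big)+t^2\cov(D,D'),\qquad D=U'-U'',\quad D'=V'-V''.
$$
In each term, the variables in $U',U''$ precede those in $V',V''$ by at least $r$. The interval of $U''$ is that of $U'$ with fewer than $2r$ points removed at one end, and likewise for $V''$ and $V'$. We conclude that
\begin{equation}\label{eK}
|e_K|\lesssim|\E\theta(tQ_K)-\E\theta(t(U+V))|+\sum|E_r|+t^2|d_K|\min(1,nt^2),
\end{equation}
where the sum includes both terms for each $r$. If $D$ and $D'$ have variance ${\cal O}(r)$, Cauchy--Schwarz gives
\begin{equation}\label{Ervar}
|E_r|\le2t^2\|D\|_2\|D'\|_2\lesssim t^2r .
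\end{equation}
The next bound does not require centering. Put $\|F\|_*=\|F\|_\infty+\Lambda(F)$, computed on the cube.

\begin{lem}\label{Lcut}
Let $X$ be $\eta$-weakly dependent with $|X_k|\le1$. Suppose that $U',U'',V',V''$ have $\|\cdot\|_*$ norms ${\cal O}(n)$, and that $D,D'$ have $\|\cdot\|_*$ norms ${\cal O}(r)$, with $r\le n$. Then
$$
|E_r|\lesssim\eta_r\,nt^3r^2\quad\mbox{if }tr\le1,\qquad|E_r|\lesssim\eta_r(nt+t^2r^2)\quad\mbox{if }tr>1.
$$
In particular, $|E_r|\lesssim\eta_r\,nt^kr^{k-1}$ for $2\le k\le3$.
\end{lem}
{\it Proof.} Let $F=e^{itU''}(e^{itD}-1)$ and $G=e^{itV''}(e^{itD'}-1)$, so that $E_r=\cov(F,G)+t^2\cov(D,D')$.

Suppose first that $tn\le1$. The norm $\|\cdot\|_*$ is submultiplicative, so the exponential series gives $\|F\|_*\lesssim tr$ and $\|F-itD\|_*\lesssim t^2rn$. The same holds for $G$ and $D'$. We apply Lemma \ref{Lw} to
$$
E_r=\cov(F-itD,G)+\cov(itD,G-itD')
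$$
and obtain $|E_r|\lesssim\eta_rnt^3r^2$.

If $tn>1$, then $\|F\|_\infty\lesssim\min(1,tr)$ and $\Lambda(F)\lesssim tn\|F\|_\infty+tr\lesssim tn\min(1,tr)$, and likewise for $G$. Lemma \ref{Lw} gives $|E_r|\lesssim\eta_r\{tn\min(1,tr)^2+t^2r^2\}$, which implies both bounds.\findem

\subsection{Sums of bounded variables}
\begin{lem}\label{Lclt}
Let $W_1,\dots,W_N$ be centered, bounded by $1$, and $\eta$-weakly dependent with nonincreasing summable coefficients. Let $S=W_1+\dots+W_N$. For $0<t\le1$,
$$
|\Delta_S(t)|\le CNt^2\omega(t),\qquad\omega(t)=t+\sum_{r\ \mathrm{dyadic}}\Big\{\sqrt{r\eta_r\min\big(tr,(tr)^{-1}\big)}+r\eta_r\min(1,tr)\Big\},
$$
where $C$ depends only on a bound for $\sum\eta_r$. Moreover $\omega(t)\to0$ as $t\to0$. If $\eta_r\lesssim r^{-\alpha}$ with $1<\alpha<2$, then $\omega(t)\lesssim t^{(\alpha-1)/2}$.
\end{lem}
{\it Proof.} Take $Q_K=\sum_{u\in K}W_u$, so that $H=0$. All sums over $r$ and $n$ below are dyadic. Since $|\cov(W_u,W_v)|\le2\eta_{|u-v|}$ for $u\neq v$, we have $v_K\lesssim|K|$. For $n/2<|K|\le n$ we also have $|d_K|\lesssim\sum_{r\le n}r^2\eta_r$. Combine Lemma \ref{Lcut} with (\ref{Ervar}), using $\min(x,y)\le\sqrt{xy}$:
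$$
\frac{|E_r|}{nt^2}\lesssim\sqrt{\frac rn}\,\sqrt{r\eta_r\min\big(tr,(tr)^{-1}\big)}+\frac rn\,r\eta_r\1_{tr>1}.
$$
For fixed $r$, the sum of this bound over $n\ge r$ is at most a constant times the $r$-th term of $\omega(t)$. The last term of (\ref{eK}), divided by $nt^2$ and summed over $n$, contributes at most a constant times
$$
\sum_rr\eta_r\sum_{n\ge r}\frac rn\min(1,t\sqrt n)\lesssim\sum_rr\eta_r\min(1,tr).
$$
Since $|\Delta_{\{u\}}|\lesssim t^3$, inequality (\ref{tree}) gives the stated bound.

By condensation, $\sum_rr\eta_r<\infty$ over dyadic $r$. So the second part of the series defining $\omega(t)$ tends to $0$ by dominated convergence. The first part tends to $0$ because $r\eta_r\to0$, each of its terms tends to $0$ with $t$, and $\sum_r\min(tr,(tr)^{-1})^{1/2}$ is bounded uniformly in $t$. In the polynomial case, both parts are geometric series on either side of $r=1/t$.\findem

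\end{document}
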